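# A proof of noise-enhanced trapping near the escape threshold of the Hénon-Heiles system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that a random force of suitable intensity $\xi$ lengthens the stay of particles in an open potential well. We prove this for the Hénon-Heiles system, without assuming ergodicity or hyperbolicity. At every energy $1/6+\epsilon$ with $\epsilon>0$ small, the harmonic mean of the escape time has its global maximum at a positive noise intensity. Up to logarithms, the maximum is at least $\epsilon^{-1/3}$ times the noiseless value. The ordinary average is at least of order $\epsilon^{-2}$ for a suitable $\xi$ of order $\epsilon^3$, whereas the statistical lifetime without noise is of order $\epsilon^{-1}$. For incoming particles we derive an exact sum rule, which shows that noise of any intensity enhances the trapping at some energies in every two-dimensional potential well.

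## I. INTRODUCTION

In chaotic scattering a particle wanders for some time inside a bounded region and then leaves it [1]. Real systems are perturbed by their surroundings, and one might expect the perturbations to shorten this transient. The opposite can happen, as in the noise-enhanced stability of metastable states [2].

Altmann and Endler [3] described noise-enhanced trapping in area-preserving maps. Nieto, Seoane and Sanjuán [4] found a further mechanism in flows. In their simulations of the Hénon-Heiles system, the average escape time peaks at a noise intensity $\xi_t$ because a few particles lose energy and stay for a very long time. They expected the same in almost all open Hamiltonian systems. Later they fitted power laws to the average escape time at the threshold energy [5]. We know of no proof of the effect for these flows.

Theories of energy diffusion with a microcanonical loss rate [6–8] suggest the relevant scales. However, they assume ergodicity on each energy shell, which is incompatible with Kolmogorov-Arnold-Moser (KAM) islands.

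Our goal is to prove the effect for the actual equations of motion and to show that it becomes arbitrarily large near the threshold. We build on three known ideas:

- Mean residence times are ratios of phase volume to flux, both for deterministic scattering [9,10] and for random motions [11,12].
- First integrals are useful test functions for diffusions with a strong incompressible drift [13].
- Time reversal relates forward and backward martingales [14]. For absorbed Langevin dynamics, see Ref. [15].

The paper is organized as follows. Section II describes the model. Sections III and IV treat particles launched inside the well and incoming particles, respectively. The general estimates behind these results are proved in Sec. V, and Sec. VI contains the conclusions.

## II. MODEL DESCRIPTION

Write $z=(\mathbf r,\mathbf p)$, $\mathbf r=(x,y)$ and $\bar z=(\mathbf r,-\mathbf p)$. The Hénon-Heiles Hamiltonian [16] is

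$$H=\tfrac12|\mathbf p|^2+V,\qquad V=\tfrac12(x^2+y^2)+x^2y-\tfrac13y^3 .$$

Its three saddles have energy $E_e=1/6$, and we put $\epsilon=E-E_e$. The model of Ref. [4], with white noise of unit strength, is

$$d\mathbf r=\mathbf p\,dt,\qquad d\mathbf p=-\nabla V\,dt+\sqrt{2\xi}\,d\mathbf W, \tag{1}$$

where $\mathbf W$ is a standard planar Brownian motion.

As in Ref. [17], the exits are straight lines through the saddles. The scattering region $\Omega$ is the open triangle bounded by $y=1$ and its rotations by $\pm2\pi/3$. Let $X=\Omega\times\mathbb R^2$, let $\tau$ be the first positive time outside $\Omega$, and let $T_\xi(z)=\mathbb E_z\tau$. The noiseless time $T_0(z)$ may be infinite. We cut off $V$ smoothly outside $\overline\Omega$, which does not affect $\tau$. The letters $c,C$ denote positive constants that may change from line to line.

Let $s$ be the distance to $\partial\Omega$. Where the nearest side is $y=1$, we have $s=1-y$, $y\ge0$, and

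$$6V-r^2=2r^2+6x^2y-2y^3\ge2r^2s,\qquad V-E_e=(\tfrac32-s)x^2-\tfrac12s^2+\tfrac13s^3 . \tag{2}$$

Hence $V\ge0$ in $\Omega$ and $V\geq E_e$ on $\partial\Omega$.

For $E\le1/4$, the accessible points with $s\le1/2$ form three disjoint *caps*. Indeed, $y\ge1/2$ gives $x^2\le V\le1/4$, so the other two sides are farther away than $1/2$. In the upper cap the noiseless motion obeys $\ddot s=s(1-s)+x^2$. By symmetry, in every cap

$$\ddot s\ge s/2,\qquad |\dot s|<1 . \tag{3}$$

The phase volume $\Gamma(E)=2\pi\int_\Omega(E-V)_+\,d\mathbf r$ satisfies

$$\Gamma(E_e)=9\sqrt3\,\pi/80,\qquad \Gamma'(E)\le2\pi|\Omega|=6\sqrt3\,\pi. \tag{4}$$

On the energy shell we use the microcanonical measure $d\sigma_E=\delta(H-E)\,dz=d\mathbf r\,d\theta$, where $\theta$ is the direction of $\mathbf p$. We also use the probability measure

$$d\mu_E=|\mathbf p|^2\,d\sigma_E/2\Gamma(E).$$

The incoming flux is $d\Phi=|\mathbf p\cdot\mathbf n|\,dl\,d\mathbf p=d\Phi_E\,dE$, with $\mathbf n$ the normal and $l$ the arc length on $\partial\Omega$. On the side $y=1$, $\Phi_E$ is the area measure on the ellipse $p_x^2+3x^2<2\epsilon$. The total flux is therefore

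$$N(E)=2\sqrt3\,\pi\epsilon \tag{5}$$

for $0\le\epsilon\le9/2$, and it is smaller than this expression at higher energies. The statistical lifetime $\Gamma'/N$ is asymptotic to $3/(4\epsilon)$ [17].

Let $\mathcal S\subset X$ be the union of the noiseless orbits that enter through $\partial\Omega$. Liouville's theorem gives the classical formula [9,10]

$$\int d\Phi_E\int_0^{T_0}\phi(z(t))\,dt=\int_{\mathcal S}\phi\,d\sigma_E . \tag{6}$$

Almost every incoming orbit leaves, and the outgoing flux is the time reverse of the incoming one. Almost every exit is *transversal*, that is, at a smooth boundary point with $\mathbf p\cdot\mathbf n\ne0$.

The following facts are proved in Sec. V.

**Lemma 1.** *Let $\xi>0$.*

*(a) $\sup T_\xi\le C(\xi^{-1}+\xi^{-1/3})$, and $T_\xi\to0$ uniformly as $|\mathbf p|\to\infty$.*

*(b) $2\xi T_\xi(z)=\mathbb E_zH(\tau)-H(z)\ge E_e-H(z)$.*

*(c) $T_\xi(z)$ is continuous in $(z,\xi)\in X\times(0,\infty)$. If the noiseless orbit of $z$ exits transversally, then $T_\xi(z)\to T_0(z)$ as $\xi\to0$.*

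## III. NOISE-ENHANCED TRAPPING OF PARTICLES LAUNCHED INSIDE THE WELL

We launch particles of energy $E$ from $U=\{\mathbf r\in\Omega:V<0.16\}$, with uniform position and direction. Call this distribution $\lambda_E$. The arithmetic mean of $T_0$ is infinite whenever the ensemble meets a KAM island. We therefore begin with the harmonic mean

$$\Lambda_\xi(E)=\Big(\int\frac{d\lambda_E}{T_\xi}\Big)^{-1},$$

which needs no maximum integration time.

**Theorem 1.** *There are $\epsilon_0,\xi_0>0$ such that, for every $0<\epsilon<\epsilon_0$,*

$$\Lambda_0\le\frac{C\log(1/\epsilon)}{\epsilon},\qquad \Lambda_\xi\ge\frac{c\,\xi^{-2/3}}{\log(1/\xi)}\quad\text{for }\epsilon^2\le\xi\le\xi_0 .$$

*The function $\xi\mapsto\Lambda_\xi$ is continuous on $[0,\infty)$ and tends to zero at infinity. It attains its global maximum at some $\xi_t>0$, and*

$$\frac{\Lambda_{\xi_t}}{\Lambda_0}\ge\frac{c\,\epsilon^{-1/3}}{\log^2(1/\epsilon)} .$$

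The noisy value far exceeds the statistical lifetime $3/(4\epsilon)$, so the gain does not come merely from averaging short orbits with long ones. For arithmetic means the lower bound is stronger. Let $\langle\cdot\rangle_A$ denote the average over a set $A$ with respect to $\mu_E$.

**Theorem 2.** *Let $\epsilon\ge0$, and let $A$ be any measurable part of the shell with $\mu_E(A)\ge\alpha>0$. If $\xi>0$ and $160(\epsilon/\alpha)^3\le\xi\le4\times10^{-6}$, then*

$$\langle T_\xi\rangle_A\ge\frac{\alpha}{22}\,\xi^{-2/3}. \tag{7}$$

*At $E=E_e$, the average over the whole shell satisfies*

$$\liminf_{\xi\to0}\xi^{2/3}\langle T_\xi\rangle\ge\frac12\Big(\frac9{160}\Big)^{1/3}\frac{\mathrm{Ai}(0)}{|\mathrm{Ai}'(0)|}>0.262, \tag{8}$$

*where $\mathrm{Ai}$ is the Airy function.*

Since $|\mathbf p|^2\le2E$, the bound (7) also holds for microcanonical averages, with a constant depending on $\alpha$. The set $A$ may exclude all KAM islands.

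Take $\xi=160(\epsilon/\alpha)^3$ within the allowed range, and apply Eq. (7) to a sublevel set of $T_\xi$. It follows that, outside a set of $\mu_E$-measure less than $\alpha$,

$$T_\xi(z)\ge\frac{\alpha^3}{650\,\epsilon^2}.$$

Every such initial condition whose noiseless escape time is $O(1/\epsilon)$ thus gains a factor at least of order $1/\epsilon$.

These bounds can be compared with published simulations, which use a different launching method. At $E=E_e$, Ref. [5] fitted $T=0.3157\,\xi^{-0.6611}$ for $\xi>4\times10^{-7}$. Both numbers are close to those in Eq. (8). For weaker noise the fitted exponent was $0.2454$. Theorem 2 shows that this second law cannot persist as $\xi\to0$ for any ensemble filling a positive fraction of the shell. The optimal intensities reported in Ref. [4] at $E=0.18$ and $E=0.23$ differ by a factor of $50$, while the corresponding ratios $\xi_t/\epsilon^3$ are $0.53$ and $0.25$.

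Both theorems follow from one inequality, proved in Sec. V. Define $h=h(E,\xi)$ by

$$\frac1h=\frac{\inf_f J(f)}{\Gamma(E)},\qquad J(f)=\int\big(\Gamma f'^2+\xi^{-1}Nf^2\big)\,dE' . \tag{9}$$

The infimum is over Lipschitz functions of the energy with $f(E)=1$ that vanish at large energies.

**Proposition 1.** *For $E\ge E_e$, $\xi>0$ and every measurable part $A$ of the shell,*

$$\int_A(\epsilon+2\xi T_\xi)\,d\mu_E\ge h\,\mu_E(A)^2 .$$

*Proof of Theorem 2.* Put $u=(\xi/160)^{1/3}$, so that $\epsilon\le\alpha u$ and $u\le1/320$. Let $f$ equal $1$ below $E$, decrease linearly to $0$ at $E+b$, and vanish above. By Eqs. (4) and (5),

$$\frac1h\le\frac1b+\frac{80}3+\frac{160}{9\xi}\Big(\frac{\epsilon^2}2+\frac{\epsilon b}3+\frac{b^2}{12}\Big).$$

For $b=3u$ the three terms are at most $1/(3u)$, $1/(12u)$ and $1/(4u)$. Hence

$$h\ge\tfrac32(\xi/160)^{1/3}. \tag{10}$$

Proposition 1 gives $\langle T_\xi\rangle_A\ge(\alpha h-\epsilon)/(2\xi)\ge\alpha u/(4\xi)$, which implies Eq. (7).

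At $E=E_e$, put $\ell=(9\xi/160)^{1/3}$. Take $f=1$ below $E_e$ and $f(E_e+e)=\mathrm{Ai}(e/\ell)/\mathrm{Ai}(0)$ for $e\ge0$. This function is admissible after a cutoff that is then removed. Since $f''=ef/\ell^3$, integration by parts gives

$$\frac1h\le\int_0^\infty\Big[\big(1+\tfrac{160}3e\big)f'^2+\frac{ef^2}{\ell^3}\Big]de=\frac{|\mathrm{Ai}'(0)|}{\ell\,\mathrm{Ai}(0)}+O(1).$$

Now $\langle T_\xi\rangle\ge h/(2\xi)$ yields Eq. (8). ∎

*Proof of Theorem 1.* We first bound $\Lambda_0$. Half of the incoming flux has normal speed at least $\sqrt\epsilon$. By Eq. (3), these orbits satisfy $s\ge\sqrt{2\epsilon}\sinh(t/\sqrt2)$ and $\dot s^2\ge s^2/2$ until they reach $s=1/2$. For small $\epsilon$ this takes a time less than $\log(1/\epsilon)$.

They spend a time at least $1/4$ in $1/4\le s\le1/2$, where $V\le E-1/64<0.16$. Reversing them and using Eq. (6), we obtain a set over $U$ of $\sigma_E$-measure at least $N/8$ on which $T_0\le\log(1/\epsilon)$. Thus $1/\Lambda_0\ge c\epsilon/\log(1/\epsilon)$.

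Next we bound $T_\xi$ from below at every point over $U$. Choose a fixed $t_1>0$ such that noiseless orbits starting over $\overline U$ with $E_e\le E\le1/4$ stay in a compact subset of $\Omega$, with $|\mathbf p|\ge c$, until time $t_1$. Itô's formula gives

$$dH=2\xi\,dt+\sqrt{2\xi}\,\mathbf p\cdot d\mathbf W. \tag{11}$$

As $\xi\to0$, the variable $(H(t_1)-E)/\sqrt{2\xi}$ therefore converges in $L^2$ to a centered Gaussian of variance at least $c$. Also $\mathbb P_z(\tau>t_1)\to1$. Both limits are uniform in the initial condition.

Hence, for $\epsilon^2\le\xi\le\xi_0$, with probability at least $c$ the particle is still inside at time $t_1$ and

$$H(t_1)\le E-2\sqrt\xi\le E_e-\sqrt\xi .$$

The Markov property and Lemma 1(b) give $T_\xi\ge c_1\xi^{-1/2}$ over $U$, with a fixed $c_1>0$. In particular, $\epsilon+2\xi T_\xi\le C\xi T_\xi$ there.

Let $A_t$ be the set of points over $U$ with $T_\xi<t$. The speed is bounded below over $U$, so $\lambda_E\le C\mu_E$. For $\epsilon_0,\xi_0$ small, Eq. (10) applies, and Proposition 1 yields

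$$\lambda_E(A_t)\le C\xi t/h\le C\xi^{2/3}t .$$

Therefore

$$\frac1{\Lambda_\xi}=\int_0^\infty\frac{\lambda_E(A_t)}{t^2}\,dt\le\int_{c_1\xi^{-1/2}}^\infty\frac{\min(1,C\xi^{2/3}t)}{t^2}\,dt\le C\xi^{2/3}\log\frac1\xi .$$

It remains to prove continuity. Since $U$ is at a positive distance from $\partial\Omega$, the function $1/T_\xi$ is bounded over $U$, locally uniformly in $\xi\ge0$. For almost every $z$ it is continuous in $\xi\ge0$. This follows from Lemma 1(c) and from the fact that $T_\xi(z)\to\infty$ as $\xi\to0$ when $T_0(z)=\infty$, because paths converge on bounded time intervals.

Dominated convergence gives the continuity of $\Lambda_\xi$, and Lemma 1(a) gives its decay. Taking $\xi=\epsilon^2$ gives the stated ratio. It exceeds one for small $\epsilon$, so the maximum is not at $\xi=0$. ∎

## IV. NOISE-ENHANCED TRAPPING OF INCOMING PARTICLES

We now consider the mean dwell time of an incoming beam,

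$$D_\xi(E)=\frac1{N(E)}\int T_\xi\,d\Phi_E .$$

By Eq. (6), $ND_0=\sigma_E(\mathcal S)\le\Gamma'(E)$. The noiseless arithmetic mean is thus finite even when there are KAM islands, and a direct comparison is possible.

For a beam with energy weight $f$, put $I_\xi[f]=\int fND_\xi\,dE$. Then $I_\xi[f]/I_0[f]$ is the factor by which noise multiplies its mean dwell time. Let $\mathcal B=X\setminus\mathcal S$, which up to a null set is the union of the bound orbits. It contains $\{H<E_e\}$ and has finite volume, because fast particles escape.

**Theorem 3.** *(a) For every $\xi>0$,*

$$\int N(E)\,[D_\xi(E)-D_0(E)]\,dE=|\mathcal B|\ge\frac{9\sqrt3\,\pi}{80}. \tag{12}$$

*The integral is the limit as $R\to\infty$ with a smooth cutoff $f(E/R)$, where $f$ is nonincreasing, equals $1$ below $1/2$, and vanishes above $1$.*

*(b) For $0<a\le1/16$ and $f_a(E)=(E_e+a-E)_+$,*

$$\liminf_{\xi\to0}\frac{I_\xi[f_a]}{I_0[f_a]}\ge\frac{c}{a\log(1/a)} .$$

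*(c) There are energies arbitrarily close to $E_e$ at which*

$$\sup_{\xi>0}\frac{D_\xi(E)}{D_0(E)}>\frac1{\epsilon\log^3(1/\epsilon)} .$$

By part (a), every noise intensity increases the dwell time on a set of energies of positive measure. By part (b), the limit $\xi\to0$ is singular.

The proof uses a general proposition, proved in Sec. V, and a lemma specific to this potential. Both involve

$$K(E)=\int_{\mathcal S}\tfrac12|\mathbf p|^2\,d\sigma_E .$$

**Proposition 2.** *Let $f$ be a function of the energy that vanishes at large energies. If $f$ is smooth, then*

$$I_\xi[f]=\int_Xf(H)\,dz+\xi\int_XT_\xi\,\Delta_{\mathbf p}f(H)\,dz. \tag{13}$$

*If $f$ is Lipschitz and nonincreasing, then*

$$\liminf_{\xi\to0}I_\xi[f]\ge\int|f'|K\,dE. \tag{14}$$

**Lemma 2.** *For $0<\epsilon\le a\le1/16$,*

$$N\le240K,\qquad ND_0\le C\log(1/a)\,K+16\pi a .$$

*Proof.* Since $\mathbf r\cdot\nabla V=3V-r^2/2$, noiseless orbits satisfy the virial identity

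$$5|\mathbf p|^2=6E-r^2+2\frac{d}{dt}(\mathbf r\cdot\mathbf p).$$

Integrate it using Eq. (6). By time reversal the last term contributes $-4\int\mathbf r\cdot\mathbf p\,d\Phi_E$. This is nonnegative: on $y=1$ we have $\mathbf r\cdot\mathbf p=xp_x+p_y$, where $p_y<0$ and $xp_x$ averages to zero.

By Eq. (2), $6E-r^2\ge\max(1-r^2,\,2r^2s)\ge2s/3$. Hence $\int_{\mathcal S}s\,d\sigma_E\le15K$, and

$$\sigma_E\big(\mathcal S\cap\{s\ge\tfrac14\}\big)\le60K. \tag{15}$$

By Eq. (3), each passage through a cap consists of at most two pieces on which $s$ is monotone, each with an endpoint at $s=1/2$. A piece that reaches $s<1/4$ spends a time at least $1/4$ in $s\ge1/4$. Every incoming orbit begins with such a piece, so $N/4\le60K$.

Put $\delta=\sqrt a$ and orient a piece so that $s$ increases. From the first moment at which $s\ge\delta$, Eq. (3) gives $s\ge\delta\cosh(t/\sqrt2)$. The piece thus spends a time at most $\sqrt2\log(1/\delta)$ in $\delta<s<1/4$. It follows that the measure of $\mathcal S\cap\{\delta<s<1/4\}$ is at most $4\sqrt2\log(1/\delta)$ times the left side of Eq. (15).

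Finally, for $s\le\delta$ in the upper cap, Eq. (2) gives $x^2\le3a/2$. So $\sigma_E\{s\le\delta\}\le16\pi a$. Adding the three contributions proves the lemma. ∎

*Proof of Theorem 3.* (a) By Eq. (6), $I_0[f]=\int_{\mathcal S}f(H)\,dz$. Apply Eq. (13) to $f(E/R)$. The function $\Delta_{\mathbf p}f(H/R)$ is $O(1/R)$, and its support has volume $O(R)$ and lies in $H\ge R/2$. By Lemma 1(a), the last term of Eq. (13) tends to zero. What remains of $I_\xi-I_0$ tends to $|\mathcal B|$.

(b) Let $P=\int_{E_e}^{E_e+a}K\,dE$. Lemma 2 and Eq. (5) give $a^2\le CP$, and then

$$I_0[f_a]\le a\big(C\log(1/a)P+16\pi a^2\big)\le Ca\log(1/a)\,P .$$

On the other hand, Eq. (14) gives $\liminf I_\xi[f_a]\ge P$.

(c) Put $\rho=\epsilon^{-1}\log^{-3}(1/\epsilon)$. Suppose that $D_\xi\le\rho D_0$ for all $\xi>0$ and all $\epsilon$ below some $a\le1/16$. The function $G(\epsilon)=\int_0^\epsilon\rho ND_0\,d\epsilon'$ is finite, since $ND_0$ is bounded.

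For every nonincreasing Lipschitz $f$ vanishing above $E_e+a$, Eq. (14) and integration by parts give $\int|f'|K\le\int|f'|G$. Hence $K\le G$ almost everywhere on this interval. Lemma 2 with $a=\epsilon$ gives $ND_0\le C\log(1/\epsilon)K$, so

$$G'\le\frac{C\,G}{\epsilon\log^2(1/\epsilon)} .$$

The coefficient is integrable at zero and $G(0)=0$. Gronwall's inequality forces $G=0$, which contradicts $ND_0>0$. ∎

Part (b) is optimal up to the logarithm if $\sigma_E(\mathcal S)\ge c$ near the threshold, as is expected when a chaotic sea is connected to the exits. In that case $I_0[f_a]\ge ca^2$. Equation (13) with a fixed cutoff, together with Lemma 1(a), gives $I_\xi[f_a]\le Ca$ for $\xi\le1$. The ratio is then at most $C/a$.

## V. THE MECHANISM OF NOISE-ENHANCED TRAPPING

Lemma 1(b) makes the mechanism of Ref. [4] quantitative. The energy drifts upward at the rate $2\xi$, so a particle that falls a depth $\Delta$ below the threshold stays for a mean time at least $\Delta/(2\xi)$. Time reversal then controls the weight of such trajectories.

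Nothing in this section depends on the Hénon-Heiles potential. We only need a smooth $V$ and a bounded planar region with piecewise smooth boundary, such that $E_e=\min_{\partial\Omega}V>\min_{\overline\Omega}V\ge0$. The generator $L$ of Eq. (1) acts on functions of the energy by

$$Lf(H)=\xi\Delta_{\mathbf p}f(H)=\xi\big(2f'+|\mathbf p|^2f''\big),$$

which is even in $\mathbf p$.

*Proof of Lemma 1(a,b).* Put $t_1=\min(1,\xi^{-1/3})$ and $p_1=C_1/t_1$, with $C_1$ large. Suppose that a particle starts with $|\mathbf p|\ge p_1$, in the direction $\mathbf e$, and stays inside until $t_1$. Its displacement along $\mathbf e$ is at least

$$C_1-C+\sqrt{2\xi}\int_0^{t_1}\mathbf e\cdot\mathbf W\,dt .$$

The integral is nonnegative with probability $1/2$, and $C_1-C$ exceeds the diameter of $\Omega$. So the particle leaves by time $t_1$ with probability at least $1/2$.

From any state, optional stopping in Eq. (11) shows that the mean time to leave or to reach $|\mathbf p|\ge p_1$ is at most $Cp_1^2/\xi$. Repeating the two steps gives $\sup T_\xi\le2(Cp_1^2/\xi+t_1)$, which is the stated bound. The Markov property then gives

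$$\mathbb P_z(\tau>2j\sup T_\xi)\le2^{-j},\qquad j=1,2,\dots \tag{16}$$

For fixed $t>0$, the displacement estimate also shows that $\mathbb P_z(\tau>t)\to0$ uniformly as $|\mathbf p|\to\infty$. Since $T_\xi(z)\le t+\mathbb P_z(\tau>t)\sup T_\xi$, part (a) follows.

We have $|\mathbf p(t)|\le|\mathbf p(0)|+Ct+\sqrt{2\xi}|\mathbf W(t)|$. With Eq. (16), this shows that the martingale in Eq. (11), stopped at $\tau$, is bounded in $L^2$. Taking expectations and using $H(\tau)\ge E_e$ proves (b). ∎

Let $\mathbb Q=\int d\Phi(z)\,\mathbb P_z$ be the measure on complete passages $\omega=(z(t))_{0\le t\le\tau}$ through $\Omega$.

**Lemma 3.** *The measure $\mathbb Q$ is invariant under the reversal $z(t)\mapsto\bar z(\tau-t)$. Under the measure $d\mathbb Q\,dt$, with $0<t<\tau$, the point $z(t)$ is distributed as $dz$ on $X$. Given $z(t)=z$, the future has law $\mathbb P_z$ and the reversed past has law $\mathbb P_{\bar z}$.*

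*Proof.* Choose $z(0)$ according to $dz$ on $X$. Solve Eq. (1) in both time directions with an independent two-sided Brownian motion, and call the resulting measure $\mathbb M$. The path $\bar z(-t)$ solves the same equation with noise $-\mathbf W(-t)$. Hence $\mathbb M$ is invariant under reversal, and both exit times are almost surely finite.

Fix $\mathbf W$. In the variables $(\mathbf r,\mathbf p-\sqrt{2\xi}\,\mathbf W(t))$, Eq. (1) is an ordinary differential equation. Its vector field is divergence free, continuous in time and smooth in the state. The map from an entrance time $-t$ and an entrance state to the state at time $0$ is therefore $C^1$ on each smooth side, with Jacobian $|\mathbf p\cdot\mathbf n|$.

Restricted to solutions that stay inside during $(-t,0]$, this map is a bijection onto the states with finite backward exit time. The area formula gives $dz=d\Phi\,dt$, and shows that nontransversal entrances form a null set. Averaging over $\mathbf W$, whose increments are stationary, we obtain for every $\Psi\ge0$

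$$\mathbb M[\Psi(\omega,t)]=\mathbb Q\Big[\int_0^\tau\Psi(\omega,t)\,dt\Big].$$

On the left, $\omega$ is the passage containing time $0$, and $t$ is the time since its entrance. This proves the statements about $d\mathbb Q\,dt$. Taking $\Psi=F(\omega)/\tau$ proves the invariance of $\mathbb Q$. ∎

*Proof of Lemma 1(c).* By the preceding proof and reversal, the exit is almost surely transversal for almost every $z$. The law of $z(t)$ is absolutely continuous for $t>0$, by Girsanov's theorem applied to the free particle. Letting $t\to0$ extends transversality to every $z\in X$.

For fixed $\mathbf W$, paths depend continuously on $(z,\xi)$, and so does a transversal exit time. Equation (16) supplies the uniform integrability needed for continuity of $T_\xi(z)$.

Suppose now that the noiseless orbit exits transversally, and fix $\eta>0$. Gronwall's inequality and the Gaussian tail of $\sup|\mathbf W|$ give $\mathbb P_z(|\tau-T_0|>\eta)\le Ce^{-c/\xi}$, with constants depending on $z$ and $\eta$. The mean remaining time on this event is at most $C/\xi$ for $\xi\le1$. Hence $T_\xi(z)\to T_0(z)$. ∎

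*Proof of Proposition 1.* Put $g=H-E_e+2\xi T_\xi$. By Lemma 1(b), $g(z)=\mathbb E_zH(\tau)-E_e$. Let $\chi$ be a smooth probability density supported in $(E,E+\eta)$, and put $k=|\mathbf p|^2\chi(H)$.

Define $F$ by $F''=\chi$ and $F=0$ below $E$. Then $LF\ge\xi k$ and $0\le F(H)\le(H-E_e)_+$. Dynkin's formula gives

$$\xi\,\mathbb E_z\int_0^\tau k\,dt\le g(z). \tag{17}$$

By mollification it suffices to consider smooth $f$ in Eq. (9). Write $f_t=f(H(t))$. For a continuous $\psi:X\to[0,1]$, define

$$Z=\int_0^\tau\psi k\,dt,\qquad Y=f_0+f_\tau-\int_0^\tau Lf\,dt .$$

We compute the three second moments of $Y$ and $Z$ under $\mathbb Q$.

First, Itô's formula gives $Y=2f_0+\sqrt{2\xi}\int_0^\tau f'(H)\,\mathbf p\cdot d\mathbf W$. By the Itô isometry and Lemma 3,

$$\mathbb Q[Y^2]=4\int Nf^2\,dE'+2\xi\int_Xf'(H)^2|\mathbf p|^2\,dz=4\xi J(f).$$

Second, Lemma 3 and Eq. (17) give

$$\mathbb Q[Z^2]=2\int_X\psi k\,\Big(\mathbb E_z\int_0^\tau\psi k\,dt\Big)dz\le\frac2\xi\int_X\psi kg\,dz .$$

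Third, split $Y$ at a time $t$ into

$$\Big(f_\tau-\int_t^\tau Lf\,dt'\Big)+\Big(f_0-\int_0^tLf\,dt'\Big).$$

Given $z(t)=z$, the first bracket has mean $f(H(z))$ by Dynkin's formula. So does the second, by Lemma 3 and because $H$ and $Lf$ are even in $\mathbf p$. Therefore

$$\mathbb Q[ZY]=2\int_X\psi kf\,dz .$$

The Cauchy-Schwarz inequality now yields

$$\Big(\int_X\psi kf\,dz\Big)^2\le2J(f)\int_X\psi kg\,dz .$$

As $\eta\to0$, the measure $k\,dz$ converges weakly to $2\Gamma(E)\,d\mu_E$, as is seen in polar coordinates for $\mathbf p$. The function $g$ is continuous, and it is bounded at bounded energies. Since $f(E)=1$, we obtain

$$\int\psi g\,d\mu_E\ge\frac{\Gamma(E)}{J(f)}\Big(\int\psi\,d\mu_E\Big)^2 .$$

Approximate the indicator of $A$ by $\psi$ in $L^1(\mu_E)$ and optimize over $f$. ∎

*Proof of Proposition 2.* Lemma 3 and Dynkin's formula give

$$I_\xi[f]=\mathbb Q[f_0\tau]=\mathbb Q[f_\tau\tau]=\int_X\mathbb E_zf_\tau\,dz=\int_Xf\,dz+\mathbb Q\Big[\int_0^\tau t\,Lf\,dt\Big].$$

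The last term equals $\int_XT_\xi(\bar z)\,Lf(z)\,dz$. Since $Lf$ is even in $\mathbf p$, this is Eq. (13).

Next, Lemma 1(b) gives $2\xi I_\xi[f]=\mathbb Q[f_0\,(H(\tau)-H(0))]$, and this integral converges absolutely. Averaging it with its time reverse gives

$$I_\xi[f]=\frac1{4\xi}\,\mathbb Q\big[(f_0-f_\tau)(H(\tau)-H(0))\big].$$

For nonincreasing $f$ the integrand is nonnegative.

For $\Phi$-almost every entrance state, the noiseless orbit $(\mathbf r^0,\mathbf p^0)$ exits transversally and $f$ is differentiable at $H(0)$. As $\xi\to0$ we then have $\tau\to T_0$ almost surely. By Eq. (11),

$$\frac{H(\tau)-H(0)}{\sqrt{2\xi}}\longrightarrow\int_0^{T_0}\mathbf p^0\cdot d\mathbf W\quad\text{in probability}.$$

Fatou's lemma, the Itô isometry and Eq. (6) give

$$\liminf_{\xi\to0}I_\xi[f]\ge\frac12\int d\Phi\,|f'(H)|\int_0^{T_0}|\mathbf p^0|^2\,dt=\int|f'|K\,dE .\qquad∎$$

## VI. CONCLUSIONS

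We have proved that noise enhances the trapping in the Hénon-Heiles system. At every energy close enough to the threshold, the harmonic mean of the escape time has an interior global maximum, and the gain diverges at the threshold. For incoming particles the ordinary mean dwell time also grows by an unbounded factor. No information about the KAM islands or the chaotic sea is needed.

The sum rule (12) uses only Eq. (6) and Sec. V. It therefore holds, with $|\mathcal B|\ge\Gamma(E_e)>0$, for every smooth two-dimensional potential with a well. In this energy-integrated sense it establishes the generality expected in Ref. [4], at every noise intensity. Likewise, the lower bound of order $\xi^{-2/3}$ in Theorem 2 holds whenever $N(E)\le C\epsilon$.

Two questions remain open. Our fixed-energy bounds apply closer to the threshold than the range $0.18\le E\le0.25$ simulated in Ref. [4]. Also, although an intensity of order $\epsilon^3$ produces mean escape times at least of order $\epsilon^{-2}$, we have not proved that the peak lies at that intensity.

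## References

[1] J. M. Seoane and M. A. F. Sanjuán, Rep. Prog. Phys. **76**, 016001 (2013).

[2] R. N. Mantegna and B. Spagnolo, Phys. Rev. Lett. **76**, 563 (1996).

[3] E. G. Altmann and A. Endler, Phys. Rev. Lett. **105**, 244102 (2010).

[4] A. R. Nieto, J. M. Seoane, and M. A. F. Sanjuán, *Trapping enhanced by noise in nonhyperbolic and hyperbolic chaotic scattering*, arXiv:2105.05746.

[5] A. R. Nieto, J. M. Seoane, and M. A. F. Sanjuán, *Noise activates escapes in closed Hamiltonian systems*, arXiv:2110.07284.

[6] M. Büttiker, E. P. Harris, and R. Landauer, Phys. Rev. B **28**, 1268 (1983).

[7] M. Borkovec and B. J. Berne, J. Chem. Phys. **82**, 794 (1985).

[8] P. Hänggi, P. Talkner, and M. Borkovec, Rev. Mod. Phys. **62**, 251 (1990).

[9] J. D. Meiss, Chaos **7**, 139 (1997).

[10] C. H. Lewenkopf and R. O. Vallejos, *On the classical-quantum correspondence for the scattering dwell time*, arXiv:quant-ph/0406056.

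[11] S. Blanco and R. Fournier, Europhys. Lett. **61**, 168 (2003).

[12] O. Bénichou *et al.*, *Averaged residence times of stochastic motions in bounded domains*, arXiv:cond-mat/0511219.

[13] H. Berestycki, F. Hamel, and N. Nadirashvili, Commun. Math. Phys. **253**, 451 (2005).

[14] T. J. Lyons and W. Zheng, Astérisque **157–158**, 249 (1988).

[15] T. Lelièvre, M. Ramil, and J. Reygner, *A probabilistic study of the kinetic Fokker-Planck equation in cylindrical domains*, arXiv:2010.10157.

[16] M. Hénon and C. Heiles, Astron. J. **69**, 73 (1964).

[17] H. J. Zhao and M. L. Du, *Escape rates of the Hénon-Heiles system*, arXiv:nlin/0701028.
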